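# Small blocks of exchangeable partitions: sharp rates, limit laws and extremal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg proved that if the number of blocks of an exchangeable partition, normalized by $n^\alpha\ell(n)$, converges in probability to a positive constant, then so does the number of blocks of each fixed size $r$. We strengthen this theorem in three ways, each with a matching example.

- A relative error $\varepsilon$ in the number of blocks gives an error $\varepsilon\log^{r+o(1)}(1/\varepsilon)$ for blocks of size $r$. It also determines these counts simultaneously for all $r=o(\log^2(1/\varepsilon))$.
- The theorem extends to convergence in distribution exactly when the limit law has no uniform component.
- If the normalized number of blocks is only confined to an interval, we find the smallest interval that confines the number of blocks of size $r$.

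## 1. Introduction

Let $\Pi$ be an exchangeable random partition of $\mathbb N$. Let $K_n$ be the number of blocks of its restriction to $\{1,\dots,n\}$, and $K_{n,r}$ the number of these blocks that have size $r$. Throughout, $0<\alpha<1$, $a_n=n^\alpha\ell(n)$ with $\ell$ slowly varying, and
$$q_r=\frac{\alpha\,\Gamma(r-\alpha)}{r!\,\Gamma(1-\alpha)}\asymp r^{-1-\alpha}\qquad(r\ge1).$$
We write $X_n=O_P(b_n)$ if $X_n/b_n$ is tight, and $\Rightarrow$ for convergence in law.

### Known results

If $K_n/a_n\to S\in(0,\infty)$ almost surely, then $K_{n,r}/a_n\to q_rS$ almost surely. This goes back to Karlin [11]; see Gnedin, Pitman and Yor [8] and Gnedin, Hansen and Pitman [7]. Schweinsberg [14, Theorem 2] proved that, for every fixed $r$,
$$K_n/a_n\to1\text{ in probability}\quad\Longrightarrow\quad K_{n,r}/a_n\to q_r\text{ in probability}.\tag{1}$$
To my knowledge, these are the strongest general results whose hypothesis concerns only $K_n$. They give no rate, and they keep $r$ fixed.

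Growing $r$ has been studied for particular models [1, 3, 6] and under hypotheses on the block frequencies. For deterministic frequencies, Garza and Wang [6] find the asymptotics of $K_{n,r}$ when the counting function of the frequencies is regularly varying with error $o(r^{-1/2})$. If the frequencies are deterministic and $\mathbb EK_n=cn^\alpha(1+O(n^{-\delta}))$, the Freud–Korevaar remainder theorem [12, Chapter VII] verifies their condition for any single sequence $r=o(\log^2n)$. That route needs pathwise bounds over a growing range of sample sizes, which a hypothesis in probability does not supply.

### New results

A *rate* is a nonincreasing sequence $\varepsilon_n\in(0,1/e]$ tending to $0$ such that $n^{\alpha/2}\varepsilon_n$ is nondecreasing. The last condition reflects the order $n^{-\alpha/2}$ of the relative sampling noise. Put $L_n=\log(1/\varepsilon_n)$ and
$$Z_{n,m}=\frac1{\varepsilon_n}\left(\left|\frac{K_m}{K_n}-\Big(\frac mn\Big)^{\alpha}\right|+K_n^{-1/2}\right),\qquad n\ge1,\quad n/2\le m\le2n.$$
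We use two hypotheses.

- $(H_\varepsilon)$: the family $(Z_{n,m})$ is tight.
- $(H_\varepsilon^+)$: $\sup_{n,m}\mathbb E\log^+Z_{n,m}<\infty$.

For example, $(H_\varepsilon)$ holds if $K_n=Sn^\alpha(1+O_P(\varepsilon_n))$ for a random variable $S\in(0,\infty)$.

**Theorem 1 (rates and growing block sizes).**

**(a)** Under $(H_\varepsilon)$, for every $r\ge1$ and $\eta>0$,
$$K_{n,r}/K_n-q_r=O_P(\varepsilon_nL_n^{r+\eta}).$$
Under $(H_\varepsilon^+)$ this holds with $\eta=0$.

**(b)** Under $(H_\varepsilon)$, if $L_n\le R_n=o(L_n^2)$, then
$$\max_{1\le r\le R_n}\left|\frac{K_{n,r}}{q_rK_n}-1\right|=O_P\Big((R_n/L_n^2)^{(1-\alpha)/2}\Big).$$

**(c)** The order $\varepsilon_nL_n^r$ and the range $o(L_n^2)$ are optimal. For every rate there is a partition with deterministic frequencies that satisfies $(H_\varepsilon^+)$ and $K_n=n^\alpha(1+O_P(\varepsilon_n))$ and has the following properties.

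- For each $r\ge1$ there is $c>0$ such that $\mathbb P(K_{n,r}/K_n-q_r\ge c\,\varepsilon_nL_n^r)\to1$ along a subsequence.
- For each $\gamma>0$ there is $c>0$ such that $\mathbb P(K_{n,r_n}\ge(1+c)q_{r_n}K_n)\to1$ along a subsequence, for suitable $r_n\le\gamma L_n^2$.

**(d)** $(H_\varepsilon)$ holds for some rate if and only if $K_{n,1}/K_n\to\alpha$ in probability. It holds for some rate whenever $K_n/a_n$ converges in probability to a random variable $S\in(0,\infty)$.

Parts (a) and (d) contain (1) and extend it to random limits in probability. For limits in distribution, the answer depends on the limit law. Say that a law $\mu$ has a *uniform component* if $\mu\ge c\,\mathrm{Leb}|_I$ for some $c>0$ and some nondegenerate interval $I$.

**Theorem 2 (limit laws).** Let $\mu$ be a probability law on $[0,\infty)$.

**(a)** If $\mu$ has no uniform component and $K_n/a_n\Rightarrow\mu$, then $(K_{n,r}-q_rK_n)/a_n\to0$ in probability for every $r\ge1$. In particular, $K_{n,r}/(q_ra_n)\Rightarrow\mu$.

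**(b)** If $\mu$ has a uniform component, there is an exchangeable partition with $K_n/n^\alpha\Rightarrow\mu$ such that, for every $r\ge1$, $K_{n,r}/(q_rn^\alpha)$ converges to a law different from $\mu$.

Statement (1) is the case $\mu=\delta_1$. Part (a) covers all discrete and singular laws, and some absolutely continuous ones.

Finally, we drop convergence altogether. Define probability densities on $\mathbb R$ by
$$\psi_0(u)=\frac{\alpha e^{-\alpha u}(1-\exp(-e^u))}{\Gamma(1-\alpha)},\qquad\psi_r(u)=\frac{e^{(r-\alpha)u}\exp(-e^u)}{\Gamma(r-\alpha)}\quad(r\ge1).$$
For $h>0$, let $I_r(h)=[\theta_r^-,\theta_r^+]$ be the range of the periodic function
$$\Theta_r(u)=h\sum_{j\in\mathbb Z}\psi_r(u-jh).$$

**Theorem 3 (exact bounds).** If $\operatorname{dist}(K_n/a_n,I_0(h))\to0$ in probability, then for every $r\ge1$,
$$\operatorname{dist}\big(K_{n,r}/(q_ra_n),\,I_r(h)\big)\to0\quad\text{in probability}.$$
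The interval $I_r(h)$ cannot be replaced by a smaller closed set.

The function $\Theta_r$ has mean $1$, and $|\Theta_r-1|\le h\int|\psi_r'|$. So letting $h\to0$ again recovers (1). The ratio $\theta_0^+/\theta_0^-$ is continuous in $h$, tends to $1$ as $h\to0$, and is at least $h\psi_0(0)$. Hence, after rescaling $a_n$, Theorem 3 applies to every interval $[a,b]$ with $0<a<b<\infty$.

**Methods.** Section 3 iterates the classical two-constants estimate over many scales. Section 4 proves a local remainder theorem of Freud type; the use of sign-changing band-limited test functions there is borrowed from Debruyne [5]. Section 7 adapts the comparison method of Kolmogorov and Hörmander [9], with a periodization in the spirit of Cavaretta [4].

## 2. Preliminaries

By Kingman's theorem, $\Pi$ is obtained from random frequencies $(p_j)_{j\ge1}$ as follows. Given the frequencies, each integer independently falls in box $j$ with probability $p_j$, or becomes a singleton with probability $p_0=1-\sum_{j\ge1}p_j$. Put $\pi_r(s)=e^{-s}s^r/r!$ and
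$$\Phi(z)=p_0z+\sum_{j\ge1}(1-e^{-p_jz}),$$
$$\Phi_r(t)=\frac{(-1)^{r-1}t^r}{r!}\Phi^{(r)}(t)=p_0t\mathbf 1_{\{r=1\}}+\sum_{j\ge1}\pi_r(p_jt)\qquad(r\ge1).$$
We use the conventions $\Phi_0=\Phi$, $K_{n,0}=K_n$ and $q_0=1$.

Each $\Phi_r$ is $1$-Lipschitz on $[0,\infty)$. The function $\Phi$ is increasing and concave there, with $\Phi(1)\ge1-e^{-1}$, and it is holomorphic for $\Re z>0$. For $\Re w\ge0$ we have $|1-e^{-w}|\le\min(2,|w|)\le3(1-e^{-|w|})$. Hence
$$|\Phi(nz)|\le3\max(1,|z|)\,\Phi(n)\qquad(\Re z>0).\tag{2}$$

**Lemma 4.** There is an absolute constant $C$ such that, for all $n\ge1$ and $r\ge0$,
$$\mathbb E\big[(K_{n,r}-\Phi_r(n))^2\mid(p_j)\big]\le C\,\Phi(n).$$

*Proof.* Condition on the frequencies, and let $(X_j)_{j\ge0}$ be the multinomial counts. For $r\ge1$, the number of blocks of size at least $r$ is
$$Q_r=X_0\mathbf 1_{\{r=1\}}+\sum_{j\ge1}\mathbf 1_{\{X_j\ge r\}}.$$
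Increasing functions of distinct multinomial counts are nonpositively correlated [10]. So $\operatorname{Var}Q_r\le\mathbb EQ_r\le\mathbb EQ_1$.

The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ is at most $p$ [2]. So $|\mathbb EQ_r-\sum_{s\ge r}\Phi_s(n)|\le1$. Therefore $\mathbb E(Q_r-\sum_{s\ge r}\Phi_s(n))^2\le\Phi(n)+2$. Now use $K_n=Q_1$ and $K_{n,r}=Q_r-Q_{r+1}$. ∎

Put $\xi_n=|K_n-\Phi(n)|/\Phi(n)^{1/2}$. Then
$$\mathbb E\xi_n^2\le C,\qquad K_n/\Phi(n)\le1+C\xi_n,\qquad\Phi(n)\le2K_n+\xi_n^2.\tag{3}$$

For a function $G$ on $(0,\infty)$ that is integrable near $0$ and bounded away from $0$, define
$$T_0G(t)=t\int_0^\infty e^{-tx}G(x)\,dx,$$
$$T_rG(t)=\frac{(-1)^{r-1}t^r}{r!}(T_0G)^{(r)}(t)=\int_0^\infty G(s/t)\,\pi_r'(s)\,ds\qquad(r\ge1).$$
Note that $|\pi_r'|\le1$ and $\int|\pi_r'|\le2$. If $p_0=0$ and $G(x)=\#\{j:p_j\ge x\}$, then $\Phi_r=T_rG$. For
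$$g(x)=x^{-\alpha}/\Gamma(1-\alpha)$$
we have $T_rg(t)=q_rt^\alpha$ for all $r\ge0$.

**Lemma 5.** Let $G_*\ge0$ be nonincreasing and integrable near $0$. There are frequencies with sum $1$, depending measurably on $G_*$, such that $\sup_{r\ge0,\,t>0}|\Phi_r(t)-T_rG_*(t)|<\infty$.

*Proof.* Let $x_0$ be the largest of $1,\frac12,\frac14,\dots$ with $\int_0^{x_0}G_*<1$. Then $\lfloor G_*\rfloor\mathbf 1_{(0,x_0]}$ agrees almost everywhere with the counting function of a sequence whose sum is less than $1$. Add one term to make the sum $1$. The resulting counting function $G$ satisfies $|G-G_*|\le1+G_*(x_0)$ almost everywhere, and the claim follows from $\int|\pi_r'|\le2$. ∎

## 3. Proof of Theorem 1(a) and (d)

Let $v\ge0$ be continuous on the closed unit disc and subharmonic inside, with maximum $M$. For $z=x+iy$ with $|z|\le1/2$ and $y\ne0$,
$$v(z)\le2M|y|+\frac1\pi\int_{-1}^1\frac{|y|\,v(u)}{(x-u)^2+y^2}\,du.\tag{4}$$
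This is the maximum principle on a half-disc. The harmonic measure of the semicircle is $\frac2\pi\arctan\frac{2|y|}{1-|z|^2}$, which is at most $2|y|$.

**Lemma 6.** If $0<\rho\le1/4$ and $\mathrm{Leb}\{u\in[-1,1]:v(u)>0\}\le\rho^3$, then $v\le7\rho M$ on $|z|\le\rho$.

*Proof.* The last term of (4) is at most $M\min(1,\rho^3/|y|)\le M\rho^{3/2}|y|^{-1/2}$. For $|z_0|\le\rho$, average (4) over the disc of radius $\rho$ about $z_0$. The integral of $|y|^{-1/2}$ over this disc is at most $8\rho^{3/2}$. Thus $v(z_0)\le(4+8/\pi)\rho M$. ∎

**Proof of (a).** Assume $(H_\varepsilon)$, and put
$$f_n(z)=\Phi(nz)/\Phi(n)-z^\alpha.$$
By (2), $|f_n|\le6$ on $|z-1|\le1/2$. For real $s\in[1/2,3/2]$ and $m=\lceil ns\rceil$,
$$\Phi(n)|f_n(s)|\le|K_m-(m/n)^\alpha K_n|+C(1+\xi_n+\xi_m)\Phi(n)^{1/2}.$$
With (3), this gives
$$|f_n(s)|/\varepsilon_n\le C(1+\xi_n+\xi_m)^2Z_{n,m}.\tag{5}$$
So the variables $f_n(s)/\varepsilon_n$ form a tight family. Also $\Phi(n)^{-1/2}=O_P(K_n^{-1/2})=O_P(\varepsilon_n)$. By Lemma 4, for any sequence $R=R(n)\ge1$,
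$$\max_{0\le r\le R}|K_{n,r}-\Phi_r(n)|/\Phi(n)=O_P(R^{1/2}\varepsilon_n).\tag{6}$$
Since $\Phi_r(n)/\Phi(n)-q_r=(-1)^{r-1}f_n^{(r)}(1)/r!$, it suffices to bound $f_n^{(r)}(1)$.

For $A\ge6$, define the subharmonic function
$$v(z)=\log^+\frac{|f_n(1+z/2)|}{A\varepsilon_n},\qquad|z|\le1.$$
It satisfies $0\le v\le L_n$. Fix $\delta>0$ and $\kappa\in(0,1/2)$. Put $\rho=7^{-1/\kappa}$, so that $7\rho=\rho^{1-\kappa}$. Call an index $j\ge0$ *bad* if
$$\mathrm{Leb}\{u\in[-\rho^j,\rho^j]:v(u)>0\}>\rho^{j+3}.$$
By tightness, choose $A$ so that $\mathbb P(v(u)>0)\le\delta\kappa\rho^3/2$ for all $n$ and all $u\in[-1,1]$. By Fubini's theorem and Markov's inequality, each $j$ is bad with probability at most $\delta\kappa$.

Let $M_j=\max_{|z|\le\rho^j}v$. Always $M_{j+1}\le M_j$. If $j$ is not bad, Lemma 6 gives $M_{j+1}\le\rho^{1-\kappa}M_j$.

Let $k\ge1$ be the least integer with $\rho^{(1-\kappa)^2k}\le1/L_n$. With probability at least $1-\delta$, at most $\kappa k$ of the indices $0,\dots,k-1$ are bad, and then $M_k\le1$. On this event, Cauchy's estimate gives
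$$\frac{|f_n^{(r)}(1)|}{r!}\le eA\varepsilon_n(2\rho^{-k})^r\le eA(2/\rho)^r\,\varepsilon_nL_n^{r/(1-\kappa)^2}.$$
Taking $\kappa$ small proves the first assertion.

Now assume $(H_\varepsilon^+)$, and take $A=6$. By (3) and (5), $\mathbb Ev(u)\le C$ for all $n$ and all $u\in[-1,1]$. By (4), $\mathbb Ev(z)\le C+1$ for $|z|\le1/(2L_n)$. The area mean value inequality gives
$$\mathbb E\max_{|z|\le1/(4L_n)}v\le4(C+1).$$
Cauchy's estimate now yields $f_n^{(r)}(1)=O_P(\varepsilon_nL_n^r)$. ∎

We record two further consequences of $(H_\varepsilon)$. First, apply the argument above to the single index $j=0$, with $\rho=1/28$. For each $\delta>0$ there is $A$ such that, with probability at least $1-\delta$, we have $v\le L_n/4$ on $|z|\le1/28$. On this event, $|f_n|\le A\varepsilon_n^{3/4}$ on $|z-1|\le1/56$. Hence
$$\mathbb P\Big(\max_{|z-1|\le1/56}|f_n(z)|\le\varepsilon_n^{1/2}\Big)\to1.\tag{7}$$
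Second, $p_0=0$ almost surely. Indeed, on $\{p_0>0\}$ we have $\Phi(t)\sim p_0t$, so $f_n(3/2)\to3/2-(3/2)^\alpha>0$.

**Proof of (d).** By (a), $(H_\varepsilon)$ implies $K_{n,1}/K_n\to q_1=\alpha$ in probability. For the remaining assertions, put
$$Y_{n,m}=|K_m/K_n-(m/n)^\alpha|+K_n^{-1/2},\qquad\delta_n=\max_{n/2\le m\le2n}\mathbb E\min(1,Y_{n,m}).$$
It suffices to show that $\delta_n\to0$. In that case
$$\varepsilon_n=e^{-1}\sup_k\delta_k\min\big(1,(k/n)^{\alpha/2}\big)$$
is a rate, and $\mathbb P(Y_{n,m}>A\varepsilon_n)\le e\max(\varepsilon_n,1/A)$, which gives $(H_\varepsilon)$.

If $K_n/a_n\to S\in(0,\infty)$ in probability, then $\delta_n\to0$ by the uniform convergence theorem for slowly varying functions.

Suppose instead that $K_{n,1}/K_n\to\alpha$ in probability. On the event that $\Phi$ is bounded, $p_0=0$ and only finitely many $p_j$ are positive, so $K_{n,1}=0$ eventually. Thus $\Phi(t)\to\infty$ almost surely. By Lemma 4 and the Lipschitz property, $\Phi_1(t)/\Phi(t)\to\alpha$ in probability as $t\to\infty$. This ratio lies in $[0,1]$, so the convergence also holds in $L^1$. Now
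$$\log\frac{\Phi(m)}{\Phi(n)}=\int_n^m\frac{\Phi_1(t)}{\Phi(t)}\,\frac{dt}t,$$
and $K_n/\Phi(n)\to1$ in probability. Hence $\delta_n\to0$. ∎

## 4. Proof of Theorem 1(b)

The following deterministic lemma uses information near a single sample size. This is why it can be combined with a hypothesis in probability.

**Lemma 7.** Let $G\ge0$ be nonincreasing and integrable near $0$. Let $B\ge1$, and suppose that
$$|T_0G(z)-z^\alpha|\le e^{-200B}\qquad\text{for }|z-1|\le1/56.$$
Then, for $1\le t\le B$ and integers $0\le r\le Bt/4$,
$$|T_rG(t)-q_rt^\alpha|\le Cq_rt^\alpha(t/B)^{(1-\alpha)/2},$$
where $C$ depends only on $\alpha$.

*Proof.* Put $\Delta=G-g$.

**Step 1: test functions.** On the given disc, the Laplace transform of $\Delta$ is bounded by $2e^{-200B}$. By Cauchy's estimate,
$$\Big|\int_0^\infty x^ke^{-x}\Delta(x)\,dx\Big|\le2\cdot56^kk!\,e^{-200B}.$$
Expand $e^{\zeta y}$ in a power series, substitute $x=y^2$, and use $(2k)!\ge2^k(k!)^2$. For every $\zeta\in\mathbb C$ this gives
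$$\Big|\int_{\mathbb R}e^{\zeta y-y^2}\Delta(y^2)|y|\,dy\Big|\le2e^{-200B+28|\zeta|^2}.$$
Take $\zeta=2y_0+i\omega\sqrt B$ with $0\le y_0\le\sqrt B$ and $|\omega|\le1$, so that $|\zeta|^2\le5B$. For any function $\varphi(s)=\int_{-1}^1e^{i\omega s}\hat\varphi(\omega)\,d\omega$, integration over $\omega$ gives
$$\Big|\int_{\mathbb R}\varphi\big(\sqrt B(y-y_0)\big)e^{-(y-y_0)^2}\Delta(y^2)|y|\,dy\Big|\le2e^{-60B}\|\hat\varphi\|_1.\tag{8}$$

Fix an even Schwartz function $J\ge0$ with Fourier support in $[-1,1]$, with $\int J=1$, and with $J>0$ on $[-1,1]$. For instance, take a multiple of the squared Fourier transform of a smooth, even, nonnegative bump supported in $[-1/2,1/2]$.

**Step 2: bounds on $G$.** We claim that
$$\int_0^{1/B}G\le CB^{\alpha-1},\qquad|\Delta(x)|\le\frac{Cx^{-\alpha}}{\sqrt{Bx}}\quad(1/B\le x\le B).\tag{9}$$
For the first bound, apply (8) with $\varphi=J$ and $y_0=0$. The weight $J(\sqrt By)e^{-y^2}$ is nonnegative, and it is bounded below for $|y|\le B^{-1/2}$. The contribution of $g$ is at most $C\int J(\sqrt By)|y|^{1-2\alpha}dy=C'B^{\alpha-1}$. This proves the first bound.

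For the second, put $\tau=\sqrt{Bx}\in[1,B]$. The first bound gives $G(1/B)\le CB^\alpha$, which settles the case $\tau\le\tau_0$ for any fixed $\tau_0$. For larger $\tau$, set $x_s=x(1+s/\tau)^2$ and
$$\varphi_\pm(s)=\pm s\Big(1+\frac s{2\tau}\Big)J(s\mp1),\qquad w_\pm(s)=\varphi_\pm(s)\,e^{-s^2/B}\,|1+s/\tau|.$$
Since $B\ge\tau$, we have $\int w_\pm\to\pm\int sJ(s\mp1)\,ds=1$ as $\tau\to\infty$, uniformly in $B$. Choose $\tau_0$ so that $\int w_\pm\ge1/2$ for $\tau\ge\tau_0$.

We have $\pm w_\pm(s)(x_s-x)\ge0$ for every $s$. Since $G$ is nonincreasing, it follows that
$$\frac{\int w_+(s)G(x_s)\,ds}{\int w_+}\le G(x)\le\frac{\int w_-(s)G(x_s)\,ds}{\int w_-}.\tag{10}$$

The functions $\hat\varphi_\pm$ are supported in $[-1,1]$ and have uniformly bounded $L^1$ norms. Apply (8) with $y_0=\sqrt x$, and substitute $y=\sqrt x(1+s/\tau)$. This gives
$$\Big|\int w_\pm(s)\Delta(x_s)\,ds\Big|\le C\sqrt{B/x}\;e^{-60B}\le Cg(x)/\tau.$$
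Moreover,
$$\int|w_\pm(s)|\,|g(x_s)-g(x)|\,ds\le Cg(x)/\tau.$$
To see this, use $|g(x_s)/g(x)-1|\le C|s|/\tau$ for $|s|\le\tau/2$. For $|s|>\tau/2$, use $|\varphi_\pm(s)|\le Cs^{-4}$ and substitute $s=\tau u$. That range contributes $O(g(x)\tau^{-3})$, because $|1+u|^{1-2\alpha}$ is locally integrable. Inserting the last two displays in (10) proves (9).

**Step 3: integration.** Put $\lambda=t/B\le1$ and $\beta=(1-\alpha)/2$. For all $r\ge0$,
$$|T_rG(t)-q_rt^\alpha|\le\int_0^\infty|\Delta(s/t)|\,|\pi_r'(s)|\,ds.$$
We split the integral into three ranges.

For $s<\lambda$ we have $|\pi_r'(s)|\le Cq_r$. By (9), this range contributes at most $Cq_r\,tB^{\alpha-1}=Cq_rt^\alpha\lambda^{1-\alpha}$.

For $\lambda\le s\le Bt$, (9) gives
$$|\Delta(s/t)|\le Ct^\alpha s^{-\alpha}(\lambda/s)^{1/2}\le Ct^\alpha\lambda^\beta\min(s^{-\alpha-\beta},s^{-\alpha-1/2}).$$
If $r\le1$, then $\int s^{-\alpha-\beta}|\pi_r'(s)|\,ds<\infty$. If $r\ge2$, let $W$ have the gamma law with shape $r-\alpha-\frac12$. Since $\pi_r'(s)=\pi_r(s)(r-s)/s$,
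$$\int_0^\infty s^{-\alpha-1/2}|\pi_r'(s)|\,ds=\frac{\Gamma(r-\alpha-\frac12)}{r!}\,\mathbb E|r-W|\le Cr^{-\alpha-3/2}\sqrt r\le C'q_r.$$
So this range contributes at most $Cq_rt^\alpha\lambda^\beta$.

For $s>Bt\ge4r$, the function $\pi_r$ is decreasing, and $|\Delta(s/t)|\le G(B)+g(B)\le C$. This range contributes at most
$$C\pi_r(Bt)\le C2^re^{-Bt/2}\le Ce^{-Bt/4}\le C'q_r/B\le C'q_rt^\alpha\lambda^\beta.\qquad∎$$

**Proof of (b).** Put
$$B=L_n/800,\qquad m=\lfloor nB/(4R_n)\rfloor,\qquad t=n/m.$$
Since $L_n=O(\log n)$, we have $m\to\infty$ and $t\sim4R_n/B=o(B)$. For large $n$, therefore, $1\le t\le B$ and $Bt/4\ge R_n$. Also $\varepsilon_m\le t^{\alpha/2}\varepsilon_n\le\varepsilon_n^{1/2}$, so $\varepsilon_m^{1/2}\le e^{-200B}$.

Let $G(x)=\#\{j:p_j\ge x/m\}/\Phi(m)$. Since $p_0=0$, we have $T_0G(z)-z^\alpha=f_m(z)$ and $T_rG(t)=\Phi_r(n)/\Phi(m)$. By (7), Lemma 7 applies with probability tending to $1$. Dividing its estimate for $r$ by its estimate for $r=0$ gives
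$$\max_{1\le r\le R_n}\left|\frac{\Phi_r(n)}{q_r\Phi(n)}-1\right|\le C(R_n/L_n^2)^{(1-\alpha)/2}$$
with probability tending to $1$. By (6) and $q_r\ge cr^{-2}$, passing to $K_{n,r}/(q_rK_n)$ adds an error $O_P(L_n^5\varepsilon_n)$, which is negligible. ∎

## 5. Proof of Theorem 1(c)

**The construction.** Choose integers $N_1\ge2$ and $N_{k+1}\ge N_k^{2/(1-\alpha)}$. Define $\omega_k>0$ by $|\Gamma(i\omega_k)|=\varepsilon_{N_k}$. Since $|\Gamma(i\omega)|^2=\pi/(\omega\sinh\pi\omega)$, we have $\omega_k\ge1$ and $\omega_k\sim2L_{N_k}/\pi$. Put
$$b_k(y)=\omega_k^{-1}e^{-y}\cos(\omega_k\log y),\qquad G_*(x)=g(x)+c_0\sum_kN_k^\alpha\,b_k(N_kx).$$
With $y=N_kx$, the derivative of the $k$th summand is at most $x^{-1-\alpha}y^\alpha(1+y)e^{-y}$ in absolute value. Since $N_{k+1}\ge2N_k$, these bounds sum to $O(x^{-1-\alpha})$. So for small $c_0>0$ the function $G_*$ decreases to $0$. Take the frequencies given by Lemma 5.

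Write $\omega=\omega_k$. Gamma integrals give
$$|T_0b_k(t)|\le\varepsilon_{N_k}\frac t{1+t},$$
$$T_rb_k(t)=\Re\left[\frac{\Gamma(r+i\omega)}{r!}\cdot\frac{t^r(r/\omega-it)}{(1+t)^{r+1+i\omega}}\right]\qquad(r\ge1).\tag{11}$$

**The hypotheses hold.** By the two monotonicity properties of a rate,
$$\frac{|T_0G_*(n)-n^\alpha|}{n^\alpha\varepsilon_n}\le c_0\sum_{N_k<n}(N_k/n)^{\alpha/2}+c_0\sum_{N_k\ge n}(n/N_k)^{1-\alpha}\le C.$$
Thus $|K_n-n^\alpha|\le C(1+\xi_n)n^\alpha\varepsilon_n$. By (3) and $K_n\ge1$, we have $\Phi(n)/K_n\le2+\xi_n^2$. Hence $Z_{n,m}\le C(1+\xi_n+\xi_m)^3$, and $(H_\varepsilon^+)$ follows.

**The lower bounds.** Let $1\le r=r(k)\le N_k/2$. For $t\in[r,2r]$, the bracket in (11) has modulus at least
$$\frac{|\Gamma(r+i\omega)|}{r!}\Big(\frac t{1+t}\Big)^{r+1}\ge\frac{|\Gamma(r+i\omega)|}{4\,r!}.$$
Over this interval its argument decreases by at least $\omega\log(3/2)$. So for large $k$ the bracket is real and positive at some $t_k\in[r,2r]$.

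Consider $T_rG_*$ at the point $N_kt_k\le N_k^2$. A summand with index $j<k$ contributes at most $2N_j^\alpha$ in absolute value, since $\int|\pi_r'|\le2$. A summand with $j>k$ contributes at most $N_k^2N_j^{\alpha-1}$, since $|\pi_r'|\le1$. Together these contributions are $O(N_k^{\alpha/2})$. Put $n_k=\lceil N_kt_k\rceil$. Lemmas 4 and 5 and the Lipschitz property give
$$K_{n_k,r}\ge q_rn_k^\alpha+c_0N_k^\alpha\frac{|\Gamma(r+i\omega_k)|}{4\,r!}-O_P(n_k^{\alpha/2}).\tag{12}$$

For fixed $r$, we have $n_k\asymp N_k$ and
$$|\Gamma(r+i\omega_k)|\ge\omega_k^r|\Gamma(i\omega_k)|\asymp\varepsilon_{n_k}L_{n_k}^r.$$
Dividing (12) by $K_{n_k}=n_k^\alpha(1+O_P(\varepsilon_{n_k}))$ proves the first assertion.

For the second, take $r=\lfloor\gamma L_{N_k}^2\rfloor\le\gamma L_{n_k}^2$. Then
$$\frac{|\Gamma(r+i\omega_k)|^2}{\Gamma(r)^2}=\prod_{j\ge r}\Big(1+\frac{\omega_k^2}{j^2}\Big)^{-1}\ge e^{-\omega_k^2/(r-1)},$$
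which is bounded away from $0$ for large $k$. So the first two terms on the right of (12) both have order $N_k^\alpha/r$. The last term is negligible, because $r=O(\log^2N_k)$. ∎

**Remark.** In this example the counting function is asymptotic to $g$ at $0$. So regular variation alone does not determine $\Phi_r(n)$ when $r\to\infty$. The Abelian lemma for Laplace–Stieltjes transforms in Section 3 of the arXiv version of [3] is stated under regular variation alone. It therefore needs an additional hypothesis, such as the one in [6].

## 6. Proof of Theorem 2

Let $\mathcal H$ be the space of holomorphic functions on $\Re z>0$, with locally uniform convergence. A *Bernstein function* is a function $X\ge0$ on $(0,\infty)$ with $(-1)^{r-1}X^{(r)}\ge0$ for all $r\ge1$.

**Lemma 8.** If $K_n/a_n$ is tight, then the functions $z\mapsto\Phi(nz)/a_n$ are tight in $\mathcal H$. Suppose they converge in law to $X$ along a subsequence. Then $X$ is almost surely a Bernstein function, and along that subsequence:

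- $K_{\lceil nt\rceil}/a_{\lceil nt\rceil}\Rightarrow t^{-\alpha}X(t)$ for each $t>0$;
- $(K_n,K_{n,r})/a_n\Rightarrow\big(X(1),(-1)^{r-1}X^{(r)}(1)/r!\big)$ for each $r\ge1$.

*Proof.* By (3), $\Phi(n)/a_n$ is tight. Tightness in $\mathcal H$ follows from (2) and Montel's theorem. The Bernstein sign conditions define a closed subset of $\mathcal H$. By Lemma 4, $(K_{n,r}-\Phi_r(n))/a_n\to0$ in probability for each $r\ge0$. The two limits follow, because evaluation of derivatives is continuous on $\mathcal H$, $\Phi$ is Lipschitz, and $a_{\lceil nt\rceil}/a_n\to t^\alpha$. ∎

**Proof of (a).** Let $X$ be a subsequential limit, and put $Y(t)=t^{-\alpha}X(t)$. Then $Y(t)$ has law $\mu$ for every $t>0$.

Suppose $Y$ is nonconstant on $[1,2]$ with positive probability. Then there are rationals $c<d$ and an integer $M$ such that the event
$$E=\{Y([1,2])\supset[c,d],\ |Y'|\le M\text{ on }[1,2]\}$$
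has positive probability. On $E$, every Borel set $A\subset[c,d]$ is the image of $\{t\in[1,2]:Y(t)\in A\}$ under an $M$-Lipschitz map. By Fubini's theorem,
$$\mu(A)=\mathbb E\,\mathrm{Leb}\{t\in[1,2]:Y(t)\in A\}\ge\mathbb P(E)\,\mathrm{Leb}(A)/M.$$
So $\mu$ has a uniform component, which is a contradiction.

Thus $X(t)=X(1)t^\alpha$ almost surely, and $(-1)^{r-1}X^{(r)}(1)/r!=q_rX(1)$. By Lemma 8, every subsequential limit of $(K_{n,r}-q_rK_n)/a_n$ is $0$. ∎

**Proof of (b).** Suppose $\mu\ge c\,\mathrm{Leb}|_I$. Let $V$ be uniform on the middle third of $I$, and let $U$ be independent and uniform on $[0,2\pi]$. For small $\delta>0$, the law $\mu_0$ of $V+\delta\cos U$ is supported in $I$ and has a bounded density. So $\mu=p\mu_0+(1-p)\mu'$ for some $p\in(0,1)$ and some law $\mu'$.

With probability $1-p$, let $G_*=Wg$, where $W$ has law $\mu'$. With probability $p$, let
$$G_*(x)=Vg(x)+\delta\,\Re\frac{e^{iU}x^{-\alpha-i}}{\Gamma(1-\alpha-i)}.$$
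Since $V$ is bounded away from $0$, this function is positive and decreasing if $\delta$ is small enough. It satisfies $T_0G_*(t)=Vt^\alpha+\delta\,\Re(e^{iU}t^{\alpha+i})$. Differentiating, we find that for every $t$ the variable $T_rG_*(t)/(q_rt^\alpha)$ has the law $\mu_r$ of
$$V+\delta\cos U\prod_{j=0}^{r-1}\sqrt{1+(\alpha-j)^{-2}}.$$

Choose frequencies by Lemma 5. By Lemma 4, $K_{n,r}/(q_rn^\alpha)\Rightarrow p\mu_r+(1-p)\mu'$ for all $r\ge0$. For $r=0$ the limit is $\mu$. For $r\ge1$ it is not, because $\mu_r$ has larger variance than $\mu_0$. ∎

## 7. Proof of Theorem 3

The kernels $\psi_j$ decay at least exponentially in both directions, and
$$\psi_{j+1}=\psi_j-\psi_j'/(j-\alpha)\qquad(j\ge0).\tag{13}$$
We have $\Theta_j=\psi_j*\sigma_h$, where $\sigma_h=h\sum_{k\in\mathbb Z}\delta_{kh}$. The Fourier coefficients of $\Theta_j$ are $\Gamma(j-\alpha-2\pi ik/h)/\Gamma(j-\alpha)\ne0$. So $\Theta_j$ is not constant, and $\theta_j^-<1<\theta_j^+$.

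**Proposition 9.** Let $\sigma$ be a positive measure on $\mathbb R$, and put $F_j=\psi_j*\sigma$. If $F_0$ takes values in $I_0(h)$, then $F_r$ takes values in $I_r(h)$ for every $r\ge1$.

*Proof.* Since $F_0$ is bounded, $\sigma$ has uniformly bounded mass on unit intervals. Suppose the conclusion fails for some $r$. After a translation we may assume that $F_r(0)>\theta_r^+$. The case $F_r(0)<\theta_r^-$ is the same, with minima in place of maxima.

**Step 1: reduction to a periodic measure.** Replacing $\sigma$ by $\lambda\sigma+(1-\lambda)\mathrm{Leb}$ replaces each $F_j$ by $1+\lambda(F_j-1)$. Do this with $\lambda$ slightly less than $1$. Then still $F_r(0)>\theta_r^+$, and now $F_0$ takes values in a compact subset of $(\theta_0^-,\theta_0^+)$.

Let $P=Nh\ge1$, where $N$ is a large integer. The functions $w_k(v)=(1-|v/P-k|)_+$, $k\in\mathbb Z$, sum to $1$. Let $\sigma^{(k)}$ be the translate of $\sigma$ by $kP$. The measure $\tilde\sigma=\sum_kw_k\sigma^{(k)}$ is positive and $P$-periodic. For $j\in\{0,r\}$,
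$$\psi_j*\tilde\sigma(u)=\sum_kw_k(u)F_j(u-kP)+\sum_k\int\psi_j(u-v)\big(w_k(v)-w_k(u)\big)\,\sigma^{(k)}(dv).$$
For $v$ in a given unit interval, at most five indices $k$ contribute to the last sum, and $|w_k(v)-w_k(u)|\le|u-v|/P$. So that sum is $O(1/P)$, uniformly in $u$. The first sum is a convex combination of values of $F_j$, and it equals $F_j(0)$ at $u=0$.

For large $N$ we may therefore assume that $\sigma$ is $P$-periodic, that $\theta_0^-<F_0<\theta_0^+$, and that $\max F_r>\theta_r^+$. Mix with Lebesgue measure once more, so that $\max F_r=\theta_r^+$. Then translate $\sigma$ so that $F_r$ and $\Theta_r$ attain their maximum at a common point $u_0$.

The functions $D_j=\Theta_j-F_j$ are real analytic and $P$-periodic, and $D_r(u_0)=D_r'(u_0)=0$. Let $\mathsf Z_j$ be the number of distinct zeros of $D_j$ per period, and $\mathsf S_j$ the number of its sign changes per period.

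**Step 2: $\mathsf S_{r+2}>2N$.** The function $D_0$ is positive where $\Theta_0=\theta_0^+$ and negative where $\Theta_0=\theta_0^-$. So $\mathsf S_0\ge2N$. By (13),
$$D_{j+1}=-\frac{e^{(j-\alpha)u}}{j-\alpha}\big(e^{-(j-\alpha)u}D_j\big)'.$$
Hence $D_{j+1}$ changes sign strictly between consecutive zeros of $D_j$. By induction, no $D_j$ vanishes identically, and $\mathsf S_{j+1}\ge\mathsf Z_j\ge\mathsf S_j$.

At $u_0$, the function $D_r$ has a zero of some order $d\ge2$, and $D_{r+1}$ has a zero of order $d-1$. One of these orders is even. So $\mathsf Z_j>\mathsf S_j$ for $j=r$ or for $j=r+1$, and $\mathsf S_{r+2}>2N$.

**Step 3: $\mathsf S_j\le2N$ for all $j\ge1$.** This is a form of Laguerre's rule of signs. For a large integer $k$, restrict $\sigma_h-\sigma$ to $[0,kP)$ and convolve it with $\psi_j$. With $t=e^u$, the result is $t^{j-\alpha}E(t)$, where
$$E(t)=\sum_{i=1}^{kN}c_ie^{-x_it}-\int e^{-xt}\,\chi(dx).$$
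Here $\chi$ is a finite positive measure with compact support. It has a nonzero absolutely continuous part, because of the mixing in Step 1. Therefore
$$\prod_{i=1}^{kN}\Big(\frac d{dt}+x_i\Big)^2E(t)=-\int\prod_{i=1}^{kN}(x_i-x)^2e^{-xt}\,\chi(dx)<0.$$
By Rolle's theorem, each first-order factor lowers the number of zeros by at most one. So $E$ has at most $2kN$ zeros.

On the other hand, choose a $P$-periodic set with $\mathsf S_j$ points per period along which $D_j$ alternates in sign. On this set, $|D_j|\ge\delta$ for some $\delta>0$. By the decay of $\psi_j$, the restricted convolution differs from $D_j$ by less than $\delta$ on $[A,kP-A]$, where $A$ does not depend on $k$. So $E$ has at least $k\mathsf S_j-O(1)$ zeros. Letting $k\to\infty$ gives $\mathsf S_j\le2N$, which contradicts Step 2. ∎

**Proof of Theorem 3.** The sequence $K_n/a_n$ is tight. Let $X$ be a subsequential limit from Lemma 8. Almost surely, $t^{-\alpha}X(t)\in I_0(h)$ for all rational $t>0$, and hence for all $t>0$.

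Every Bernstein function has the form $a+bt+\int_{(0,\infty)}(1-e^{-tx})\,\nu(dx)$ with $a,b\ge0$ and $\nu$ a positive measure [13, Theorem 3.2]. The bound $X(t)\le\theta_0^+t^\alpha$ forces $a=b=0$. Write $\nu$ as the image of $\frac{\alpha}{\Gamma(1-\alpha)}e^{\alpha v}\sigma(dv)$ under $v\mapsto e^{-v}$. Then
$$e^{-\alpha u}X(e^u)=\psi_0*\sigma(u),\qquad\frac{(-1)^{r-1}X^{(r)}(1)}{r!\,q_r}=\psi_r*\sigma(0).$$
By Proposition 9 and Lemma 8, every subsequential limit law of $K_{n,r}/(q_ra_n)$ is supported in $I_r(h)$. This proves the bound.

For optimality, let $\nu_h$ be the measure corresponding to $\sigma=\sigma_h$. Apply Lemma 5 to $G_*(x)=\nu_h([x,\infty))\asymp x^{-\alpha}$. By Lemma 4,
$$K_{n,r}/(q_rn^\alpha)-\Theta_r(\log n)\to0\quad\text{in probability}\qquad(r\ge0).$$
The case $r=0$ verifies the hypothesis with $a_n=n^\alpha$. The sequence $\log n$ accumulates at every point modulo $h$. So every point of $I_r(h)$ is a limit in probability of $K_{n,r}/(q_rn^\alpha)$ along some subsequence. ∎
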